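\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Maximal CP Violation and Maximal Atmospheric Mixing \\
from a Parameter-independent Dirac Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A softly broken $\mu$-$\tau$ symmetry can fix $\theta_{23}=45^\circ$ and
$\delta=\pm90^\circ$ while leaving $\theta_{13}$ adjustable. We prove a
converse in which no symmetry is assumed. For the normal ordering, every
Majorana mass matrix that is linear in five or more real parameters, and has
an adjustable $\theta_{13}$ and a constant CP-violating $\delta$, must give
exactly these two values. The same holds for either ordering in the type-I
seesaw with free heavy masses. With four parameters, or in any rational model
whose $m_3^2$ is not rational, current data confine such a phase to within
$2.6^\circ$ of $\pm90^\circ$. Under similar conditions a constant
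$\theta_{23}$ of any size forces one of two sum rules for $\delta$. Both are
realized by a Friedberg-Lee mass matrix compatible with JUNO, and one gives
$\delta\approx200^\circ$ at a current best-fit point. Explicit textures show
that the conditions on the ordering and on the number of parameters cannot be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

After the JUNO measurement of the solar parameters \cite{JUNO}, the least
known features of lepton mixing are the octant of $\theta_{23}$ and the Dirac
phase $\delta$. In the charged-lepton mass basis we write the Majorana mass
matrix as $M=V\,{\rm Diag}\{m_1,m_2,m_3\}V^T$. Up to the phases of its rows
and columns,
\begin{equation}
V=\begin{pmatrix}
c_{12}c_{13} & s_{12}c_{13} & s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta} &
c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta} & s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta} &
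-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta} & c_{23}c_{13}
\end{pmatrix},
\label{V}
\end{equation}
with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The Jarlskog
invariant \cite{J} is
${\cal J}=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$. A recent global
fit \cite{Fit} prefers the normal ordering at a nominal $3.8\sigma$, with the
best-fit values
\begin{equation}
s_{12}^2=0.3033,\qquad s_{13}^2=0.02212,\qquad
s_{23}^2=0.546^{+0.017}_{-0.024},\qquad
\delta=\left(194^{+22}_{-20}\right)^\circ .
\label{best}
\end{equation}
Its $3\sigma$ ranges for both orderings are contained in
\begin{equation}
0.2866\le s_{12}^2\le0.3208,\qquad s_{13}^2\le0.02388,\qquad
0.440\le s_{23}^2\le0.589 .
\label{range}
\end{equation}

Our starting point is the extension of the Friedberg-Lee (FL) model \cite{FL}
by Xing, Zhang and Zhou \cite{XZZ}. Their softly broken $\mu$-$\tau$ symmetry
gives a mass matrix linear in four real parameters. The angle $\theta_{13}$
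varies with these parameters, whereas
\begin{equation}
\theta_{23}=45^\circ,\qquad \delta=\pm90^\circ
\label{cobi}
\end{equation}
do not. This pattern is now called cobimaximal \cite{Ma}. The model also gives
$s_{12}^2=1/(3c_{13}^2)\approx0.341$, which Eq.~(\ref{range}) excludes.

Many sufficient conditions for Eq.~(\ref{cobi}) are known. They include
$\mu$-$\tau$ reflection symmetry \cite{Reflection}, of which the above model
is an instance, and real residual symmetries \cite{HRX,JP}. Textures have been
derived by assuming both values in Eq.~(\ref{cobi}) \cite{Textures}.
Symmetries leading to a trivial, maximal or intermediate $\delta$ were studied
in Refs.~\cite{FS,CYD}, and finite groups combined with CP have been surveyed
in Refs.~\cite{FHZ,YD}. These works start from a symmetry or from the desired
values. We ask instead which values of $\delta$ and $\theta_{23}$ a mass
matrix can predict at all.

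By a \emph{rational model} we mean a matrix $M(x)$ whose entries are rational
functions, with complex coefficients, of real parameters $x$. By a
\emph{linear texture with $n$ parameters} we mean an $n$-dimensional real
vector space ${\cal T}$ of complex symmetric $3\times3$ matrices. We work in a
connected open set $\Omega$ of parameters, which may be arbitrarily small, on
which the masses are distinct and ${\cal J}\ne0$. In particular, no entry of
$V$ vanishes there. A quantity is \emph{constant} if it is constant on
$\Omega$, and \emph{adjustable} otherwise. We shall prove the following
results.
\begin{itemize}
\item \emph{Result 1.} Consider a rational model, of Dirac or Majorana type
and with either ordering, in which $m_3^2$ is not a rational function of $x$.
If $\theta_{23}$ is constant, then
\begin{equation}
\cos\delta=-\frac{\tan\theta_{12}\cot2\theta_{23}}{s_{13}}
\qquad{\rm or}\qquad
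\cos\delta=\frac{\cot\theta_{12}\cot2\theta_{23}}{s_{13}} .
\label{ruleA}
\end{equation}
If $\delta$ is constant, then
\begin{equation}
\cos\delta=s_{13}\cot\theta_{12}\cot2\theta_{23}
\qquad{\rm or}\qquad
\cos\delta=-s_{13}\tan\theta_{12}\cot2\theta_{23} .
\label{ruleB}
\end{equation}
Hence each of the two predictions in Eq.~(\ref{cobi}) implies the other.

\item \emph{Result 2.} Consider the type-I seesaw with any number of
right-handed neutrinos, fixed Yukawa couplings in their mass basis, and their
masses as free parameters. Let $\theta_{13}$ be adjustable. For either
ordering, a constant $\theta_{23}$ implies Eq.~(\ref{ruleA}), and a constant
$\delta$ implies Eq.~(\ref{cobi}).

\item \emph{Result 3.} Consider a linear texture with the normal ordering and
an adjustable $\theta_{13}$. For $n\ge5$, a constant $\theta_{23}$ implies
Eq.~(\ref{ruleA}), and a constant $\delta$ implies Eq.~(\ref{cobi}). For
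$n=4$, a constant $\delta$ implies Eq.~(\ref{ruleB}).
\end{itemize}

Section II proves Result 1, compares it with the data, and constructs FL mass
matrices obeying Eq.~(\ref{ruleA}). Section III proves Results 2 and 3 and
shows the limits of their validity. Section IV concludes.

\section{Two kinds of predictions}

Our method rests on the fact that the characteristic polynomial of
$H=MM^\dagger$ does not in general single out the root $m_3^2$. An exact
relation involving $\nu_3$ must then hold for another mass eigenstate too.
Galois theory makes this precise.\footnote{Galois groups have been used in a
similar spirit to relate the vacua of gauge theories \cite{Ferrari}.}

Let $K=\mathbb{R}(x)$ be the field of real rational functions. The eigenvalues
$\lambda_i=m_i^2$ of $H$ are analytic on $\Omega$. Inside the field of
quotients of analytic functions they generate the splitting field $L$ of the
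characteristic polynomial over $K$. Its Galois group $G\subset S_3$ permutes
the $\lambda_i$, preserves all identities in $L$, and fixes exactly the
elements of $K$. The projector onto column $i$ of $V$ and the Jarlskog
invariant are
\begin{equation}
Q_i=\prod_{i'\ne i}\frac{H-\lambda_{i'}}{\lambda_i-\lambda_{i'}},\qquad
{\cal J}=\frac{{\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})}
{(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)} .
\label{proj}
\end{equation}
Thus $|V_{\alpha i}|^2=(Q_i)_{\alpha\alpha}$ and ${\cal J}$ lie in $L$, and
$\sigma\in G$ acts on them as\footnote{If the charged-lepton mass matrix is
also rational but not diagonal, one adjoins $m_e^2,m_\mu^2,m_\tau^2$ to $K$.
Result 1 then holds with ``rational'' referring to this larger field.}
\begin{equation}
|V_{\alpha i}|^2\to|V_{\alpha\sigma(i)}|^2,\qquad
{\cal J}\to{\rm sgn}(\sigma)\,{\cal J} .
\end{equation}
In this section we assume $\lambda_3\notin K$. Then either $G$ is transitive,
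or $G=\{1,(j3)\}$ and $\lambda_k\in K$, where $\{j,k\}=\{1,2\}$.

It is convenient to define
\begin{equation}
\epsilon_i=|V_{ei}|^2,\qquad
C_i=\frac{|V_{\tau i}|^2-|V_{\mu i}|^2}{1-\epsilon_i},
\end{equation}
so that $C_3=\cos2\theta_{23}$. For either choice of $j$ we have the
identities
\begin{align}
0&=\sum_i(1-\epsilon_i)C_i ,\label{id0}\\
4{\cal J}^2&=\epsilon_1\epsilon_2\epsilon_3\,(1-C_3^2)\sin^2\delta ,
\label{id1}\\
4{\cal J}\cot\delta&=(-1)^j\left[\epsilon_k(C_j+C_3)
+\epsilon_j\epsilon_3(C_j-C_3)\right].\label{id2}
\end{align}
The first is unitarity, and the second is immediate from Eq.~(\ref{V}). For
$j=1$ the third follows from
\begin{equation}
-(s_{12}^2+c_{12}^2s_{13}^2)\,C_1=|V_{\mu1}|^2-|V_{\tau1}|^2
=(s_{12}^2-c_{12}^2s_{13}^2)\,C_3+\frac{4{\cal J}\cot\delta}{c_{13}^2}
\end{equation}
and $c_{13}^2(s_{12}^2\pm c_{12}^2s_{13}^2)=\epsilon_2\pm\epsilon_1\epsilon_3$.
For $j=2$ one exchanges $s_{12}$ with $c_{12}$ and reverses the sign of the
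last term.

\subsection{Constant $\theta_{23}$}

A constant $C_3$ is fixed by $G$. If $G$ is transitive, all three $C_i$ are
therefore equal. They vanish by Eq.~(\ref{id0}), and Eq.~(\ref{id2}) gives
$\cos\delta=0$, so the mixing is cobimaximal. If $G=\{1,(j3)\}$, we have
$C_j=C_3$, that is,
\begin{equation}
\left|V_{\mu j}/V_{\tau j}\right|=\left|V_{\mu3}/V_{\tau3}\right| .
\label{ratio}
\end{equation}
Eq.~(\ref{id2}) becomes $2{\cal J}\cot\delta=(-1)^j\epsilon_kC_3$. For $j=1$
and $j=2$ these are the first and second relations of Eq.~(\ref{ruleA}).

For the angles in Eq.~(\ref{best}), the first relation gives
$\cos\delta\approx0.41$ and the second gives $\cos\delta\approx-0.94$. With
$\sin\delta<0$ these mean $\delta\approx294^\circ$ and
$\delta\approx200^\circ$. The latter is close to the fitted phase, although
the present error on $\theta_{23}$ is too large for this to count as evidence.
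Since $|\cos\delta|\le1$, the two relations also require
$|s_{23}^2-1/2|\lesssim0.11$ and $|s_{23}^2-1/2|\lesssim0.049$, respectively.

Every solution of Eq.~(\ref{ruleA}) occurs in a model of the FL type. As in
Refs.~\cite{GenFL}, we let the FL translation $\nu\to\nu+\xi z$ point along a
general unit vector $\xi$, here with positive entries. Define
\begin{equation}
\tan^2\vartheta=\frac{1-\xi_\mu^2}{1-\xi_\tau^2},\qquad
f_\pm\propto\left(-\frac{\xi_\mu\sin\vartheta\pm\xi_\tau\cos\vartheta}{\xi_e},\;
\sin\vartheta,\;\pm\cos\vartheta\right)^T .
\end{equation}
The real unit vectors $f_\pm$ are orthogonal to $\xi$, and this value of
$\vartheta$ makes them orthogonal to each other. With four real parameters we
take
\begin{equation}
M=m_0{\bf 1}+a\,f_+f_+^T+b\,f_-f_-^T+ic\left(f_+f_-^T+f_-f_+^T\right),
\label{FL}
\end{equation}
whose last three terms are invariant under the translation. In the basis
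$(\xi,f_+,if_-)$ this matrix is real and block diagonal. The masses are
$|m_0|$ and
\begin{equation}
\frac12\left|\,a-b\pm\sqrt{(2m_0+a+b)^2+4c^2}\,\right| .
\end{equation}
The columns of $V$ are $\xi$ and the two vectors
$f_+\cos\phi+if_-\sin\phi$ with $\tan2\phi=2c/(2m_0+a+b)$. Both of the latter
have $|V_{\mu i}/V_{\tau i}|=\tan\vartheta$. Thus $\theta_{23}=\vartheta$ is
constant, while $\theta_{13}$ and the three masses are free.

Conversely, let $V$ obey Eq.~(\ref{ratio}), and rephase it so that column $k$
is a positive vector $\xi$. Unitarity gives $\theta_{23}=\vartheta$. Column 3
is a combination of $f_+$ and $f_-$, and $|V_{\mu3}/V_{\tau3}|=\tan\vartheta$
makes the ratio of its two coefficients imaginary. So $V$ arises from
Eq.~(\ref{FL}).

The choice $\xi\propto(1,1,1)$ reproduces the cobimaximal model of
Ref.~\cite{XZZ}. If instead the second column is $\xi\propto(1,1,\rho)$, the
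measured $\epsilon_2\approx0.2966$ fixes $\rho\approx1.17$. One then obtains
\begin{equation}
s_{23}^2=\frac{1-\epsilon_2}{1+\epsilon_2}\approx0.543,\qquad
\cos\delta\approx-0.87 ,
\end{equation}
or $\delta\approx210^\circ$ for $\sin\delta<0$. Both values lie within
$1\sigma$ of Eq.~(\ref{best}). We chose this direction with the data in view
and have not derived it from a flavor group.

\subsection{Constant $\delta$}

Suppose first that $G$ is transitive. Since ${\cal J}^2$ and
$\epsilon_1\epsilon_2\epsilon_3$ are invariant, Eq.~(\ref{id1}) gives
$C_1^2=C_2^2=C_3^2$. Any sum $\sum_i\pm(1-\epsilon_i)$ equals $\pm2$ or
$\pm2\epsilon_i$ for some $i$, and is therefore nonzero. Eq.~(\ref{id0}) forces
all the $C_i$ to vanish, and the mixing is again cobimaximal.

Now let $G=\{1,(j3)\}$. The left-hand side of Eq.~(\ref{id2}) and the second
term on its right are odd under $(j3)$, while the first term on the right is
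even. Hence $C_j=-C_3$, or equivalently
\begin{equation}
|V_{\mu j}V_{\mu3}|=|V_{\tau j}V_{\tau3}| .
\end{equation}
A constant phase thus makes one unitarity triangle isosceles.
Eq.~(\ref{id2}) becomes
$2{\cal J}\cot\delta=-(-1)^j\epsilon_j\epsilon_3C_3$, which is
Eq.~(\ref{ruleB}). This completes the proof of Result 1.

In Eq.~(\ref{ruleB}) the two small quantities $s_{13}$ and $\cot2\theta_{23}$
multiply each other. If the model agrees with Eq.~(\ref{range}) at even one
point of $\Omega$, then
\begin{equation}
|\cos\delta|\le0.155\times1.578\times0.181<0.045 .
\label{bound}
\end{equation}
So $\delta$ lies within $2.6^\circ$ of $\pm90^\circ$.

A deviation from Eq.~(\ref{cobi}) is possible only if $G=\{1,(j3)\}$ and
$\cos\delta\ne0$. We call this the \emph{exceptional case}. In it $C_3$
vanishes nowhere, and the square of Eq.~(\ref{ruleB}) reads
$\epsilon_k(1-C_3^2)\cos^2\delta=\epsilon_j\epsilon_3C_3^2$. Eq.~(\ref{id0})
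gives
\begin{equation}
\Delta\equiv|V_{\mu k}|^2-|V_{\tau k}|^2=(\epsilon_j-\epsilon_3)\,C_3 .
\label{Delta}
\end{equation}
Using $(\epsilon_j-\epsilon_3)^2=(1-\epsilon_k)^2-4\epsilon_j\epsilon_3$, we
find
\begin{equation}
C_3^2=\frac{\Delta^2+4\epsilon_k\cos^2\delta}
{(1-\epsilon_k)^2+4\epsilon_k\cos^2\delta} .
\label{rigid}
\end{equation}
The exceptional case therefore has two properties.
\begin{itemize}
\item[(E1)] $Q_k$ is not constant. Otherwise $C_3$ would be a nonzero constant
and would equal its image $C_j=-C_3$.

\item[(E2)] Along any curve in $\Omega$ on which $Q_k$ is constant, so are
$Q_j$ and $Q_3$. Indeed, Eqs.~(\ref{Delta}) and (\ref{rigid}) fix the three
angles, $\delta$ is constant, and $Q_k$ fixes the relative phases of the rows
of $V$.
\end{itemize}
By (E1), the models of Result 1 with a fixed first or second column can have a
constant CP-violating phase only if they are cobimaximal. This covers a
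residual $Z_2\times{\rm CP}$ symmetry fixing one of these columns
\cite{FHZ,YD}, whatever the flavor group.

\section{Generic analysis of linear textures}

It remains to find out when a squared mass can be rational. Let ${\cal T}$ be a
linear texture, and suppose that $\lambda_k\in K$ for some $k\in\{1,2,3\}$.
Eq.~(\ref{proj}) contains the other two eigenvalues only symmetrically, so
$Q_k$ is rational. It is also homogeneous of degree zero. Clearing denominators
in one of its columns, we obtain a homogeneous polynomial eigenvector
$\psi(x)$ whose components have no common factor. A bar will denote complex
conjugation at real $x$. Since $\psi$ is proportional to column $k$ of $V$,
\begin{equation}
M\bar\psi=\ell\,\psi,\qquad m_k=|\ell| ,
\label{takagi}
\end{equation}
with a rational function $\ell$. Any denominator of $\ell$ would divide all
components of $\psi$. Hence $\ell$ is a polynomial, and by homogeneity it is a
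complex-valued \emph{linear} form on ${\cal T}$.

Eq.~(\ref{takagi}) and $\det(H-|\ell|^2)=0$ are polynomial identities, so they
hold on all of ${\cal T}$. The subspace
\begin{equation}
{\cal T}_0=\{N\in{\cal T}:\ \ell(N)=0\},\qquad \dim{\cal T}_0\ge n-2,
\end{equation}
therefore consists of singular matrices.

Adding $tN$ with $N\in{\cal T}_0$ to $M$ leaves $\lambda_k$ unchanged. At a
point of $\Omega$ with $m_k>0$, go to the basis where
$M={\rm Diag}\{m_1,m_2,m_3\}$. Then $H$ becomes
$M^2+t(MN^\dagger+NM)+t^2NN^\dagger$. The first-order shift of $\lambda_k$
vanishes if ${\rm Re}\,N_{kk}=0$. The second-order shift is
$\sum_i|N_{ik}|^2+\sum_{i\ne k}|m_i\bar N_{ik}+m_kN_{ik}|^2/(m_k^2-m_i^2)$,
and its vanishing means
\begin{equation}
|N_{kk}|^2+2m_k\sum_{i\ne k}\left[\frac{({\rm Im}\,N_{ik})^2}{m_k+m_i}
+\frac{({\rm Re}\,N_{ik})^2}{m_k-m_i}\right]=0 .
\label{second}
\end{equation}

\subsection{The seesaw with free heavy masses}

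Here $M=\sum_at_aw_aw_a^T$, where the $t_a$ are the inverse heavy masses and
the $w_a$ are fixed nonzero vectors. We show that a rational $\lambda_k$ has a
constant $Q_k$.

Write $\ell=\sum_a\ell_at_a$. If $\ell\equiv0$, then
$\det M=\sum_{a<b<c}t_at_bt_c\det(w_a,w_b,w_c)^2$ vanishes identically. All the
$w_a$ lie in one plane, and its normal is column $k$.

Otherwise choose $a$ with $\ell_a\ne0$. Take any $w_b$ not parallel to $w_a$,
and keep only $t_a$ and $t_b$ nonzero. The two nonzero eigenvalues of $H$ are
the polynomials $|\ell|^2$ and ${\rm Tr}\,H-|\ell|^2$. Their product is
\begin{equation}
g^2t_a^2t_b^2,\qquad g=|w_a|^2|w_b|^2-|w_a^\dagger w_b|^2>0 .
\end{equation}
Unique factorization gives $\ell_b=0$, so the two masses are $|\ell_at_a|$ and
$g|t_b/\ell_a|$. Setting $t_b=0$ and then $t_a=0$, we get $|\ell_a|=|w_a|^2$
and $g=|w_a|^2|w_b|^2$. Hence $w_a^\dagger w_b=0$.

Every $w_b$ is thus parallel or orthogonal to $w_a$, which is form dominance
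\cite{CK} for one column. The vector $w_a$ is a constant eigenvector of $H$.
Its eigenvalue and $|\ell|^2$ both depend only on the $t_b$ of the parallel
vectors, and they coincide when the other $t_b$ vanish. So $w_a$ is column $k$.

An adjustable $\theta_{13}$ now implies that $\lambda_3$ is not rational, and
Result 1 applies. The exceptional case is excluded by (E1). This proves
Result 2.

\subsection{A rational heaviest mass}

We turn to Result 3. Assume the normal ordering, an adjustable $\theta_{13}$
and a rational $\lambda_3$. For $k=3$ every coefficient in Eq.~(\ref{second})
is positive. Hence $N\bar\psi(x)=0$ for all $N\in{\cal T}_0$ and all
$x\in\Omega$. Because $\theta_{13}$ varies, the vectors $\psi(x)$ span at least
a plane. If ${\cal T}_0\ne0$ they span exactly a plane, with unit normal $w$,
and the symmetry of $N$ gives $N\propto ww^T$. Therefore
\begin{equation}
n\le\dim{\cal T}_0+2\le4 .
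\end{equation}
For $n\ge5$ we conclude that $\lambda_3$ is not rational, so Result 1 applies.

For $n=4$ a rational $\lambda_3$ is possible, and then
${\cal T}_0=\mathbb{C}\,ww^T$. We show that a constant $\delta$ implies
Eq.~(\ref{cobi}) in this case. Let $\hat e=(1,0,0)^T$ and
$r=(0,\bar\psi_\tau,-\bar\psi_\mu)^T$, so that $r$ is orthogonal to $\hat e$
and $\psi$. Eq.~(\ref{V}) yields the rephasing-invariant formula (compare
Ref.~\cite{AY})
\begin{equation}
Z\equiv\bar\psi_e\psi_\mu\psi_\tau\;\hat e^\dagger Hr
=|\psi|^4(\lambda_2-\lambda_1)\,s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^4\,
e^{i\delta}.
\label{Z}
\end{equation}
At fixed $\psi$, the quantity $\hat e^\dagger Hr$ is proportional to an
off-diagonal element of the $2\times2$ block of $H$ on $\psi^\perp$. Thus
${\rm Im}(e^{-i\delta}Z)=0$ is a nontrivial homogeneous linear condition on the
traceless part of this block.

Write $Mw^*=aw+v$ with $v\perp w$. By Eq.~(\ref{takagi}), $v\perp\psi$ as well.
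Suppose that $v\ne0$ at some point of $\Omega$. In the basis $(w,v/|v|)$ of
$\psi^\perp$, the matrix $M$ has diagonal entries $a,a'$ and off-diagonal entry
$|v|$. The traceless part of $H$ has the components
\begin{equation}
|v|\,{\rm Re}(a+\bar a'),\qquad |v|\,{\rm Im}(a+\bar a'),\qquad
|a|^2-|a'|^2 .
\end{equation}
Adding elements of ${\cal T}_0$ moves $a$ over an open subset of $\mathbb{C}$
at fixed $\psi$, $v$ and $a'$. These three functions of $a$ are linearly
independent, which is a contradiction.

So $v\equiv0$, and $w$ is a fixed column $k\ne3$ of $V$. We rephase it to have
positive entries. All the $\lambda_i$ are now quadratic polynomials, and
\begin{equation}
H=\lambda_j{\bf 1}+(\lambda_k-\lambda_j)\,ww^T
+\frac{\lambda_3-\lambda_j}{|\psi|^2}\,\psi\psi^\dagger .
\end{equation}
The entries of $\psi\psi^\dagger$ have no common factor, so its coefficient is
a polynomial. Counting degrees shows that the nonconstant vector $\psi$ is
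linear. Inserting this $H$ and
$w_e\psi_e=-w_\mu\psi_\mu-w_\tau\psi_\tau$ into Eq.~(\ref{Z}), we get
\begin{equation}
\bar Z=(\lambda_k-\lambda_j)\,w_\mu w_\tau|\psi_\mu\psi_\tau|^2
\left(\zeta-\frac1\zeta-\kappa\right),\qquad
\zeta=\frac{\psi_\mu}{\psi_\tau},\qquad
\kappa=\frac{w_\mu}{w_\tau}-\frac{w_\tau}{w_\mu} .
\end{equation}
On a generic line through $\Omega$, $\zeta$ is a nonconstant M\"obius function
of the line parameter. Then $e^{i\delta}(\zeta-1/\zeta-\kappa)$ is a real
rational function of that parameter. Its two critical values
$e^{i\delta}(\pm2i-\kappa)$ must be both real or mutually conjugate. Their
difference $4ie^{i\delta}$ is not imaginary, since $\sin\delta\ne0$. Hence both
are real, which gives $\cos\delta=0$ and $\kappa=0$.

The condition on $Z$ reduces to $(1-|\zeta|^{-2})\,{\rm Re}\,\zeta\equiv0$. If
${\rm Re}\,\zeta\equiv0$, then $\tan\theta_{13}=w_\mu/w_e$ is constant, contrary
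to our assumption. So $|\zeta|\equiv1$ and $\theta_{23}=45^\circ$. Together
with Result 1, this proves the statement for $n=4$.

\subsection{Absence of the exceptional case}

To finish the proof of Result 3, suppose that the exceptional case occurs with
$n\ge5$. Now $\psi$, $\ell$ and ${\cal T}_0$ refer to the rational eigenvalue
$\lambda_k$ with $k\ne3$, and $\dim{\cal T}_0\ge3$. We reach a contradiction in
four steps.

(i) \emph{There is a nonzero $N(x)\in{\cal T}_0$, polynomial in $x$, with
$N(x)\bar\psi(x)=0$.} If $\ell\equiv0$, take $N=M$. Otherwise, at any point of
$\Omega$ with $m_k>0$, impose the two real conditions ${\rm Re}\,N_{ik}=0$ for
$i\ne k$. They have a nonzero solution in ${\cal T}_0$, and Eq.~(\ref{second})
makes its whole $k$th column vanish. The linear system $N\bar\psi(x)=0$ has
polynomial coefficients and deficient rank on an open set. It therefore has a
nonzero polynomial solution.

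(ii) \emph{No such $N(x)$ has generic rank one.} Along $M+tN$ the projector
$Q_k$ is constant, and by (E2) so are $Q_j$ and $Q_3$. Hence $N$ is diagonal in
the mass basis of $M$. If it had rank one, the rational matrix
$NN^\dagger/{\rm Tr}(NN^\dagger)$ would equal $Q_j$ or $Q_3$ on an open set.
Then $\lambda_j$ or $\lambda_3$ would be rational, which is false.

(iii) \emph{All elements of ${\cal T}_0$ have the form $wu^T+uw^T$ with one
fixed unit vector $w$.} By (ii), $N(x)$ has generic rank two, with $\bar\psi$
as its only null direction. This direction is not constant by (E1), so
${\cal T}_0$ has no common null vector. Use a congruence to bring one rank-two
element $N_0$ to the form whose only nonzero entries are
$(N_0)_{12}=(N_0)_{21}=1$. For every $N\in{\cal T}_0$, the identity
$\det(N+sN_0)=0$ gives, order by order in $s$,
\begin{equation}
N_{33}=0,\qquad N_{13}N_{23}=0,\qquad N_{11}N_{23}^2+N_{22}N_{13}^2=0 .
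\end{equation}
One of the linear forms $N_{13}$ and $N_{23}$ vanishes on ${\cal T}_0$, say
$N_{23}$. The other does not, as there is no common null vector. So
$N_{22}\equiv0$, and only the first row and column survive. Undoing the
congruence proves the claim.

(iv) Since $N(x)$ has rank two, $N\bar\psi=0$ implies $\psi\perp w$. By (ii),
${\cal T}_0$ then contains no nonzero multiple of $ww^T$. Put
$\Pi={\bf 1}-ww^\dagger$, $v(M)=\Pi Mw^*$ and $S(M)=\Pi M\Pi^T$. By (iii), $S$
vanishes on ${\cal T}_0$, and $v$ maps ${\cal T}_0$ injectively into
$w^\perp\cong\mathbb{C}^2$. Hence $\dim{\cal T}_0\le4<n$ and
$\ell\not\equiv0$. Eq.~(\ref{takagi}) splits into
\begin{equation}
S\bar\psi=\ell\,\psi,\qquad \psi^\dagger v=0 .
\end{equation}
Fix $M$ with $\ell\ne0$ and $\psi\ne0$, and add arbitrary elements of
${\cal T}_0$. Then $S$ and $\ell$ stay fixed, while $v$ fills a real affine
subspace of $\mathbb{C}^2$ of dimension at least three. Such a subspace meets
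all complex lines through the origin, except possibly one, in a nonzero point.
The direction of $v$, and hence that of $\psi$, therefore covers an open set.
The sesquilinear form $\det(\psi,S\bar\psi)$ on $w^\perp$ vanishes on this open
set, so $S=0$. This gives $\ell=0$, a contradiction.

Result 3 is now proved.

\subsection{Two counterexamples}

Fix any $0<\vartheta<90^\circ$ and any $\eta=e^{i\delta_0}$ with
$\sin\delta_0\ne0$. In the basis $\hat e$,
$(0,\sin\vartheta,\cos\vartheta)^T$, $(0,\cos\vartheta,-\sin\vartheta)^T$,
consider
\begin{equation}
M=\begin{pmatrix}S&\eta\chi\\ \eta\chi^T&t-\eta^2\bar\ell'\end{pmatrix},
\qquad
\psi=\begin{pmatrix}p\\ z\end{pmatrix},\qquad
\chi=\begin{pmatrix}\bar z\\ -p\end{pmatrix}.
\label{counter}
\end{equation}
Here $p$ is real, and the symmetric $2\times2$ block $S$ is to satisfy
$S\bar\psi=\ell\psi$ and $S\bar\chi=\ell'\chi$. The vector $(p,z,0)^T$ has mass
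$|\ell|$, and we take it as column 3. The off-diagonal block of $H$ is
$\eta\bar t\chi$. Therefore
\begin{equation}
\theta_{23}=\vartheta,\qquad \tan\theta_{13}=|p/z|,\qquad
Z=p\,|z|^4\sin\vartheta\cos\vartheta\;\eta\,\bar t .
\end{equation}
For real $t$ of the appropriate sign, Eq.~(\ref{Z}) gives $\delta=\delta_0$. At
$t=0$ one has $m_1^2=m_2^2=|\ell'|^2+|\chi|^2$, and a small $t$ splits this
pair. Two choices of $S$ make Eq.~(\ref{counter}) a linear texture.
\begin{itemize}
\item Take $z=q+ip$ with $q$ real, and
\begin{equation}
S=\begin{pmatrix}q+ip&-4p\\-4p&-3q-ip\end{pmatrix},\qquad
\ell=-3q+5ip,\qquad \ell'=q+3ip .
\end{equation}
For small $t$ the ordering is normal, because $9q^2+25p^2>2q^2+11p^2$. With
real $t$ we have $n=3$ and an arbitrary constant $\delta$. With complex $t$ we
have $n=4$, a constant $\theta_{23}$ and a free $\delta$. So the thresholds
$n=4$ for Eq.~(\ref{ruleB}) and $n=5$ for Eq.~(\ref{ruleA}) are both optimal.

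\item Take $z$ and $t$ real, and $S=\ell\,{\bf 1}$ with a free complex
$\ell=\ell'$. Then $n=5$, the ordering is inverted for small $t$, and $\delta$
and $\theta_{23}$ are arbitrary constants. So Result 3 does not extend to the
inverted ordering.
\end{itemize}

\section{Concluding remarks}

The values $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$ have usually been
obtained from a chosen symmetry, as in Ref.~\cite{XZZ}. We have shown that they
follow from requiring only that a CP-violating $\delta$ be independent of the
parameters while $\theta_{13}$ is not. This holds for the type-I seesaw with
free heavy masses, and for every normally ordered linear texture with at least
five parameters. In the same models a constant $\theta_{23}$ determines
$\cos\delta$ through Eq.~(\ref{ruleA}), and Eq.~(\ref{FL}) realizes every
solution of these sum rules.

For four-parameter textures, and for rational models whose $m_3^2$ is not
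rational, we have proved Eqs.~(\ref{ruleB}) and (\ref{bound}) but have not
decided whether the exceptional case occurs. All our statements concern exact
predictions at the scale where the mass matrix is specified. They do not
constrain approximate relations, and radiative corrections must be added
separately.

Long-baseline experiments can test these classes of models as a whole. A phase
that is neither CP-conserving nor within $2.6^\circ$ of $\pm90^\circ$ would
exclude all of those with a constant $\delta$. A CP-violating pair
$(\theta_{23},\delta)$ off both curves of Eq.~(\ref{ruleA}) would exclude all
the models with a constant $\theta_{23}$ for which we have derived it.

\end{document}
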